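# Hypergeometric solutions of the qKZ equation in irreducible $sl_2$-modules: a proof by nested contours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukhin and Varchenko proved that the admissible $q$-hypergeometric integrals remain holomorphic at dominant highest weights, and that they give all solutions of the rational qKZ equation in a tensor product of irreducible $sl_2$-modules. We give a short proof that computes no residues. The poles of each term of the expanded integrand form an acyclic directed graph, so one fixed product contour continues that term analytically. We also show that a supplementary claim of Mukhin and Varchenko about a common contour is false as printed, and we prove a corrected form.

## 1. Statement

### 1.1. The integrals

Let $\mathbb N=\{0,1,2,\dots\}$. Fix $n,l\ge1$, and let $\operatorname{Re}p<0$ and $0<\operatorname{Im}\mu<2\pi$. Put $q=e^{\pi\mathrm i/p}$ and $[s]=(q^s-q^{-s})/(q-q^{-1})$. An *index* is a vector $\bar l\in\mathbb N^n$ with sum $l$.

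In place of the variables $t_1,\dots,t_l$ and the parameters $z,\lambda\in\mathbb C^n$ of [MV], we use
$$x_j=t_j/p,\qquad a_k=(z_k+\lambda_k)/p,\qquad b_k=(z_k-\lambda_k)/p,\qquad g=-1/p .$$
Thus $\operatorname{Re}g>0$. The phase function is
$$\Phi=e^{\mu\sum x_j}\prod_{j,k}\frac{\Gamma(x_j-b_k)}{\Gamma(x_j-a_k)}\prod_{i<j}\frac{\Gamma(x_i-x_j+g)}{\Gamma(x_i-x_j-g)} .$$

A *word* $U$ is a linear ordering $\prec_U$ of the $2n+l$ letters $a_k,b_k,x_j$. Put
$$w_U=\prod_{b_k\prec_U x_j}(x_j-b_k)\prod_{a_k\prec_U x_j}\frac1{x_j-a_k}\prod_{i<j,\ x_j\prec_U x_i}\frac{x_i-x_j+g}{x_i-x_j-g}.\tag{1}$$
Let $W_U$ be the same product with each linear factor $y$ replaced by $\sin\pi y$. A word has *type* $\bar l$ if it reads
$$a_1X_1b_1\ a_2X_2b_2\ \cdots\ a_nX_nb_n ,$$
where $X_k$ is a string of $l_k$ of the letters $x_j$. The weight functions are
$$w_{\bar l}=\frac{p^{-l}}{\prod_k l_k!}\sum_{U\text{ of type }\bar l}w_U,\qquad
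W_{\bar m}=\frac{e^{\pi\mathrm i(\sum m_kz_k/p-\sum x_j)}}{\prod_k[m_k]!}\sum_{V\text{ of type }\bar m}W_V .$$
These are the usual sums over the symmetric group, written out. (In [MV] the innermost products are misprinted with $k\le m$ for $k<m$; compare [MV2].)

If $\max_k\operatorname{Re}b_k<r<\min_k\operatorname{Re}a_k$, put
$$I_{\bar l\bar m}=\int_{\operatorname{Re}x_1=\dots=\operatorname{Re}x_l=r}\Phi\,w_{\bar l}\,W_{\bar m}\,d^lt .$$
For real $p$ and $r=0$, this is the integral over the imaginary subspace. It continues to a single-valued meromorphic function of $(p,z,\lambda)$ [TV, Theorem 5.7].

### 1.2. The theorem

Let $M_\lambda$ be the Verma module over $sl_2$, with basis $f^jv$ and $hf^jv=(\lambda-j)f^jv$. Its irreducible quotient $L_\lambda$ has dimension $2\lambda+1$ if $2\lambda\in\mathbb N$, and equals $M_\lambda$ otherwise. Let $L^q_\lambda$ be the corresponding $U_qsl_2$-module. A subscript $l$ on a tensor product denotes the span of the vectors $f^{\bar l}v=f^{l_1}v\otimes\dots\otimes f^{l_n}v$ with $\sum l_k=l$.

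The qKZ equation is the system
$$\Psi(\dots,z_k+p,\dots)=R_{k,k-1}(z_k-z_{k-1}+p)\cdots R_{k,1}(z_k-z_1+p)\,e^{\mu(\lambda_k-h_k)}\,R_{k,n}(z_k-z_n)\cdots R_{k,k+1}(z_k-z_{k+1})\Psi(z),$$
where $R$ is the rational $R$-matrix. Multiplying $\Psi$ by $e^{-\mu\sum\lambda_kz_k/p}$ gives the form with $e^{-\mu h_k}$ printed in [MV]. Let $\mathbb F$ be the field of meromorphic functions that are $p$-periodic in each $z_k$.

Fix $Z,\Lambda\in\mathbb C^n$ such that, for all integers $0\le s<l$,
$$2\Lambda_k-s\notin p\mathbb Z\quad\text{if } s<2\operatorname{Re}\Lambda_k,\tag{2}$$
$$Z_j-Z_k+\Lambda_j+\Lambda_k-s\notin p\mathbb Z\quad\text{if } j\ne k.\tag{3}$$
These conditions are part of the hypotheses (9)–(12) of [MV]. Put
$$B(\bar l)=\{k:\ 2\Lambda_k\in\mathbb N,\ l_k>2\Lambda_k\},\qquad
c_{\bar m}=\prod_k[m_k]!\prod_{s=0}^{m_k-1}\sin\frac{\pi(2\lambda_k-s)}p .$$
An index $\bar l$ is *admissible* if $B(\bar l)=\varnothing$.

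For $\sigma\in S_n$, define $W^\sigma_{\bar m}$ and $I^\sigma_{\bar l\bar m}$ by listing the blocks $a_kX_kb_k$ of $V$ in the order $\sigma_1,\dots,\sigma_n$.

**Theorem 1** (Mukhin–Varchenko). *Assume (2) and (3).*

**(a)** *If $B(\bar l)\cap B(\bar m)=\varnothing$, then $I_{\bar l\bar m}$ is holomorphic at $(Z,\Lambda)$.*

**(b)** *For all indices, $I_{\bar l\bar m}\prod_{k\in B(\bar l)\cap B(\bar m)}(\lambda_k-\Lambda_k)$ is holomorphic at $(Z,\Lambda)$. Hence $c_{\bar m}I_{\bar l\bar m}$ is holomorphic there, and it vanishes at $\lambda=\Lambda$ unless $B(\bar m)\subseteq B(\bar l)$.*

**(c)** *For admissible $\bar m$, the function*
$$\Psi_{\bar m}(z)=\sum_{\bar l\ \mathrm{admissible}}I_{\bar l\bar m}(z,\Lambda)\,f^{\bar l}v$$
*solves the qKZ equation in $(L_{\Lambda_1}\otimes\dots\otimes L_{\Lambda_n})_l$. The vectors $\Psi_{\bar m}(Z)$ are a basis of this space. The functions $\Psi_{\bar m}$ are an $\mathbb F$-basis of the space $\mathcal S$ of meromorphic solutions.*

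**(d)** *Suppose $c_{\bar m}(\Lambda)\neq0$ for all admissible $\bar m$, as holds under (9)–(14) of [MV]. Then $f_q^{\bar m}v\mapsto c_{\bar m}\Psi_{\bar m}$ defines an isomorphism*
$$\iota:(L^q_{\Lambda_1}\otimes\dots\otimes L^q_{\Lambda_n})_l\otimes\mathbb F\to\mathcal S .$$
*Define $\iota_\sigma$ on the permuted tensor product in the same way, using $I^\sigma$. If $q$ is not a root of unity and $\sigma'=\sigma\circ(k,k+1)$, then*
$$\iota_{\sigma'}=\iota_\sigma\circ\check R^q\big(e^{2\pi\mathrm i(z_{\sigma_{k+1}}-z_{\sigma_k})/p}\big).\tag{4}$$
*Here $\check R^q$ is the trigonometric $R$-matrix in the factors $k,k+1$, followed by their interchange.*

Part (a) is the central assertion, [MV, Theorem 10]. We deduce it from a statement that needs no conditions on $z$ or $\lambda$.

**Theorem 2.** *The function $I_{\bar l\bar m}$ is holomorphic outside the hyperplanes*
$$z_j-z_k+\lambda_j+\lambda_k=s-Np\qquad(j\le k;\ \ s,N\in\mathbb N)$$
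*for which $s<m_j+\dots+m_k$ and, when $N=0$, also $s<l_j+\dots+l_k$.*

### 1.3. Previous work and what is new

Tarasov and Varchenko [TV] solved the equation for generic weights. Mukhin and Varchenko [MV] reach dominant weights by pushing contours across poles. This produces a sum of lower-dimensional integrals of iterated residues, which they follow through three successive deformations, in $\lambda$, $p$ and $z$ (their Lemmas 29–37). They later treated the other resonances [MV2] and the elliptic case [MV3]. Later work such as [TV2] quotes [MV] for the continuation, and I know of no simpler proof for arbitrary weights.

For vector representations of $U_q(sl_n)$ with $|q|=1$, Miwa, Takeyama and Tarasov [MTT, §2] observed that pinching disappears if the weight functions are expanded and contours are chosen term by term. We start from that idea. Nested contours are familiar in integrable probability [BP], and contours enclosing their own shifts appear in [R].

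The new points are as follows.

- For arbitrary weights, the poles of each term form an acyclic graph. One explicit contour then replaces the residue expansion and all three deformations (§§2–3).
- Admissibility enters only through counting the letters between $a_k$ and $b_k$. This gives the entry-by-entry bound of Theorem 2. It also shows that (a)–(c) do not need the root-of-unity restrictions in (9), (10) and (13) of [MV].
- The simplicity of the poles in (b) follows from a telescoping identity (§4).

Theorem 10 of [MV] also asserts that a single contour serves for all the index pairs in (a) on a full neighbourhood of $(Z,\Lambda)$. This is false, already for $l=1$. We obtain fixed contours on a full neighbourhood term by term. In §6 we give the counterexample and construct a single contour for all the integrals that occur in the solutions $\Psi_{\bar m}$. The proof of Theorem 1 does not use §6.

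No result of [MV] is used. Parts (c) and (d) use three facts about generic weights from [TV], stated in §5, on which [MV] also relies. We do not rederive the explicit reduction, determinant and asymptotic formulas of [MV], or its completeness result for $\operatorname{Im}\mu=0$.

## 2. The poles of one term

Let $U$ be any word. Let $V$ be a word of type $\bar m$, possibly with its blocks permuted. Put
$$F_{UV}=e^{-\pi\mathrm i\sum x_j}\,\Phi\,w_UW_V .$$

A *link* is an ordered pair of letters $(u,v)$ of the form $(a_k,x_j)$, $(x_j,b_k)$, or $(x_i,x_j)$ with $i\ne j$. Put $y_{uv}=u-v$ in the first two cases and $y_{uv}=u-v+g$ in the third. With all products taken over links,
$$F_{UV}=\pm\pi^{-nl-\binom l2}\,e^{(\mu-\pi\mathrm i)\sum x_j}\prod_{(u,v)}\Gamma(y_{uv})\prod_{v\prec_Uu}y_{uv}\prod_{v\prec_Vu}\sin\pi y_{uv}.\tag{5}$$

In fact (5) holds for any two words. If both begin with $x_1\cdots x_l$, then $w_U=W_V=1$, and (5) is the identity $1/\Gamma(-y)=-\pi^{-1}\Gamma(y)\,y\sin\pi y$ applied to the denominators of $\Phi$. In general, each factor of (1), or of its sine version, makes exactly the change in (5) caused by reversing its two letters.

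Now $\Gamma(y)\sin\pi y$ is entire, and $y\Gamma(y)$ is regular at $0$. So a link $(u,v)$ gives poles only if $u\prec_Vv$. They lie at $y_{uv}=-N$, where $N\in\mathbb N$, and $N=0$ occurs only if also $u\prec_Uv$.

For each such pole draw an *arrow* $u\to v$. Give it *length* $d=g+N$ if both letters are variables, and $d=N$ otherwise. The pole is then the hyperplane
$$v=u+d .$$
**Every arrow points forward in $V$. Arrows with $N=0$ also point forward in $U$.**

We need one estimate. Suppose the $\operatorname{Re}x_j$ are bounded and $x$ stays a fixed distance from the poles. Then, locally uniformly in the parameters,
$$|F_{UV}|\le \mathrm{const}\cdot e^{-\kappa\sum|\operatorname{Im}x_j|}\qquad\text{for some }\kappa>0.\tag{6}$$
Indeed, by Stirling's formula a link contributes at most a polynomial times $e^{\pm\pi|\operatorname{Im}y_{uv}|/2}$, with the plus sign exactly when it carries a sine. The two links between $x_i$ and $x_j$ have opposite signs. Of the other $2n$ links at $x_j$, exactly $n-1$ carry a sine, so together they contribute $e^{-\pi|\operatorname{Im}x_j|}$. Since $|\operatorname{Im}\mu-\pi|<\pi$, we get (6).

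## 3. Continuing one term

Write $P=(a,b,g,\mu)$ for a parameter point. Let $\mathcal P_0$ be the region $\max\operatorname{Re}b_k<\min\operatorname{Re}a_k$. There the integral $I_{UV}=\int F_{UV}\,d^lx$ over the lines $\operatorname{Re}x_j=r$ is holomorphic and independent of $r$, by (6).

Call $P$ *pinched* for $(U,V)$ if some directed path from a letter $a_j$ to a letter $b_k$ has total length $b_k-a_j$. A path visits each variable at most once. If it visits $s+1$ variables, its length is $sg+N$ with $N\in\mathbb N$. So the pinched points form a locally finite union of hyperplanes
$$b_k-a_j=sg+N,\qquad 0\le s<l,\tag{7}$$
none of which meets $\mathcal P_0$.

**Proposition 3.** *The function $I_{UV}$ extends holomorphically to all unpinched points. Near each of them it is the integral of $F_{UV}$ over a fixed product of contours, each consisting of a vertical line and finitely many circles.*

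*Proof.* Fix an unpinched point $P$. Let $P_\zeta$ be obtained from $P$ by adding $\zeta\in\mathbb C$ to every $a_k$. Only countably many $P_\zeta$ are pinched. Choose a segment $\gamma$ that avoids these values of $\zeta$ and joins $0$ to a point $\zeta_1$ with $P_{\zeta_1}\in\mathcal P_0$.

*The contour.* The set
$$E=\{b_k-sg-N:\ 1\le k\le n;\ s,N\in\mathbb N\}$$
has finitely many points in each right half-plane. Choose a real $r_0\notin\operatorname{Re}E$ with $r_0<\operatorname{Re}(a_k+\zeta)$ for all $k$ and all $\zeta\in\gamma$. For $S\subseteq E$, put
$$D(S)=\{\operatorname{Re}x<r_0\}\ \cup\bigcup_{\beta\in S,\ \operatorname{Re}\beta>r_0}\{|x-\beta|<\varepsilon e^{-\operatorname{Re}\beta}\}.$$
Take $\varepsilon$ so small that the pieces of $D(E)$ have disjoint closures. The radii grow towards the left, so for small $\varepsilon$ and all $d\in g+\mathbb N$,
$$S-d\subseteq S'\quad\Longrightarrow\quad\overline{D(S)}-d\subset D(S').\tag{8}$$

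Let $E_j\subseteq E$ consist of the points $b_k-d$, where $d$ is the length of a path from $x_j$ to $b_k$. Put $D_j=D(E_j)$. For an arrow of length $d$, the following hold.

1. If it is $x_j\to b_k$, then $b_k-d\in D_j$.
2. If it is $x_i\to x_j$, then $\overline{D_j}-d\subset D_i$. This follows from (8), since $E_j-d\subseteq E_i$.
3. If it is $a_k\to x_j$, then $a_k+\zeta+d\notin\overline{D_j}$ for all $\zeta\in\gamma$, once $\varepsilon$ is small. Indeed, $a_k+\zeta+d\notin E_j$ because $P_\zeta$ is unpinched.

These statements hold with a uniform positive margin, since only finitely many arrows have length below any given bound. So, for all parameters near the segment $\{P_\zeta:\zeta\in\gamma\}$, the poles stay away from the fixed contour $\partial D_1\times\dots\times\partial D_l$. By (6), the integral of $F_{UV}$ over this contour is holomorphic near the whole segment.

*It equals $I_{UV}$ near $P_{\zeta_1}$.* Choose $r>r_0$ with $\max\operatorname{Re}b_k<r<\min\operatorname{Re}(a_k+\zeta_1)$. For small $\varepsilon$, every $\overline{D_j}$ lies to the left of the line $\operatorname{Re}x=r$.

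Replace the contours $\partial D_j$ by this line one at a time, in the order in which the variables occur in $V$. Consider the turn of $x_j$. Its incoming arrows start at a letter $a_k$ or at a variable already on the line, so their poles lie to the right of the line. Its outgoing arrows end at a letter $b_k$ or at a variable not yet moved, so their poles lie in $D_j$, by 1 and 2. There is no pole between $\partial D_j$ and the line. By Cauchy's theorem and (6), the integral is unchanged.

We have thus continued $I_{UV}$ along the segment to $P$. The resulting germ does not depend on $\gamma$, because two segments admit a common choice of $r_0$ and $\varepsilon$, and hence a common contour. The same $\gamma$ serves for all points near $P$. So the germs form a single holomorphic function. ∎

## 4. Proof of Theorem 2 and of Theorem 1(a), (b)

For any word $U$, the integral of $\Phi w_UW_{\bar m}$ is a holomorphic multiple of
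$$\frac1{\prod_k[m_k]!}\sum_{V\text{ of type }\bar m}I_{UV}.$$
It is therefore holomorphic at every point that is unpinched for all these pairs $(U,V)$.

When $q$ is a root of unity, we must check that the denominator adds no pole. Summing the last product in $W_V$ over the orderings of one block of $m$ variables gives
$$[m]!\prod_{i<j}\frac{\sin\pi(x_i-x_j)}{\sin\pi(x_i-x_j-g)},$$
by the classical identity [Mac, III, (1.4)]. So if the denominator has a zero of order $\nu$ at $g=g_0$, then $\sum_VI_{UV}$ vanishes to order at least $\nu$ along $\mathcal P_0\cap\{g=g_0\}$. The unpinched part of the slice $g=g_0$ is connected, so the same holds along all of it.

**Proof of Theorem 2.** Let $U$ and $V$ have types $\bar l$ and $\bar m$. Take a path from $a_j$ to $b_k$ through $s+1$ variables, of length $sg+N$. It runs forward in $V$, so $j\le k$ and $s+1\le m_j+\dots+m_k$. If $N=0$, it also runs forward in $U$, so $s+1\le l_j+\dots+l_k$. Finally, (7) is the equation $z_j-z_k+\lambda_j+\lambda_k=s-Np$. ∎

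**Proof of (a).** Suppose (7) holds at $(Z,\Lambda)$. By (3) we have $j=k$, so $2\Lambda_k-s=-Np$. If $N\geq1$, then $s<2\operatorname{Re}\Lambda_k$, contrary to (2). Thus
$$\text{(7) holds at }(Z,\Lambda)\quad\Longrightarrow\quad j=k,\quad N=0,\quad s=2\Lambda_k.\tag{9}$$
This gives the following criterion.

> $(*)$ The point $(Z,\Lambda)$ is pinched for $(U,V)$ only if, for some $k$ with $2\Lambda_k\in\mathbb N$, both words have more than $2\Lambda_k$ variables between $a_k$ and $b_k$.

For words of types $\bar l$ and $\bar m$, such a $k$ lies in $B(\bar l)\cap B(\bar m)$. ∎

For (b), consider a pattern in which the places of the variables are marked $x$. Let $\langle\text{pattern}\rangle$ be the sum of $w_U$ over the $l!$ ways of filling these places. The next identity is a local form of the $sl_2$-action on weight functions in [TV].

**Lemma 4.** *For $s\in\mathbb N$,*
$$\frac{2\lambda_k-s}{p}\,\langle\cdots a_k\,x^{s+1}\,b_k\cdots\rangle=\langle\cdots a_k\,x^s\,b_k\,x\cdots\rangle-\langle\cdots x\,a_k\,x^s\,b_k\cdots\rangle .$$

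*Proof.* Let $u_0,\dots,u_s$ be the variables between $a_k$ and $b_k$ in $U$, in order. Then
$$\frac{2\lambda_k-s}p=a_k-b_k+sg=(u_s-b_k)-(u_0-a_k)+\sum_{i=1}^s(u_{i-1}-u_i+g).$$
By (1), multiplying $w_U$ by $u_s-b_k$ moves $u_s$ past $b_k$, and multiplying it by $u_0-a_k$ moves $u_0$ in front of $a_k$. Also by (1), the term $(u_{i-1}-u_i+g)w_U$ cancels the corresponding term for the word with these two adjacent variables exchanged. ∎

**Proof of (b).** Let $K=B(\bar l)\cap B(\bar m)$. Apply Lemma 4 repeatedly to empty the blocks $k\in K$. This writes
$$w_{\bar l}\prod_{k\in K}\prod_{s=0}^{l_k-1}(2\lambda_k-s)$$
as a linear combination of functions $w_U$, with coefficients independent of $x,z,\lambda$. In each such $U$, the number of variables between $a_k$ and $b_k$ is $0$ for $k\in K$ and $l_k$ otherwise. By $(*)$, the point $(Z,\Lambda)$ is unpinched for all the resulting terms. The only scalar factors above that vanish at $\Lambda$ are the $2(\lambda_k-\Lambda_k)$, one for each $k\in K$. This proves the first claim.

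The second follows because $c_{\bar m}$ is divisible by $\prod_{k\in B(\bar m)}(\lambda_k-\Lambda_k)$. ∎

The criterion $(*)$ does not depend on the order of the blocks. So (a) and (b) also hold for $I^\sigma$.

## 5. Proof of Theorem 1(c), (d)

We use the following results of [TV]. They concern generic parameters, and so are identities between meromorphic functions.

**(T1)** [TV, Corollary 5.25]. The function $\sum_{\bar l}I_{\bar l\bar m}f^{\bar l}v$ solves the qKZ equation in $M_{\lambda_1}\otimes\dots\otimes M_{\lambda_n}$.

**(T2)** [TV, Theorem 5.14]. Up to a holomorphic, nowhere vanishing factor, the determinant of the full matrix $(I_{\bar l\bar m})$ is
$$\prod_{s=0}^{l-1}\Bigg[\prod_k\Gamma(a_k-b_k+sg)\prod_{j<k}\frac{\Gamma(a_j-b_k+sg)}{\Gamma(b_j-a_k-sg)}\Bigg]^{\binom{n+l-s-2}{n-1}}.$$
The omitted factor is a constant times an exponential and powers of $e^\mu-1$ and of $\Gamma(g),\dots,\Gamma(lg)$.

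**(T3)** [TV, Theorem 4.22]. If $q$ is not a root of unity, the maps
$$f_q^{m_{\sigma_1}}v\otimes\dots\otimes f_q^{m_{\sigma_n}}v\mapsto c_{\bar m}W^\sigma_{\bar m}$$
on tensor products of quantum Verma modules satisfy relation (4).

Write $\mathrm{pr}$ for the projection from a tensor product of Verma modules to the product of the modules $L$ or $L^q$. The next fact is standard, and we include its proof.

**Lemma 5.** *For generic spectral parameter $\xi$, the rational and trigonometric $R$-matrices $R_M(\xi)$ of two Verma modules are regular at any given weights, and $\mathrm{pr}\,R_M(\xi)=R_L(\xi)\,\mathrm{pr}$.*

*Proof.* Put $e_{ij}=f^iv\otimes f^jv$. As normalized intertwiners, $R_L$ and (for generic weights) $R_M$ fix $e_{00}$ and satisfy $RY_\alpha=Y'_\alpha R$ for $\alpha=1,2$. In the rational and trigonometric cases respectively,
$$Y_1=f\otimes1+1\otimes f,\qquad Y_2=f\otimes(\xi-h)+h\otimes f,$$
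$$Y_1=f\otimes q^h+q^{-h}\otimes f,\qquad Y_2=f\otimes q^{-h}+\xi\,q^h\otimes f,$$
and $Y'_\alpha$ is obtained by replacing $h$ with $-h$.

The vectors $Y_1e_{ij}$ and $Y_2e_{ij}$ are combinations of $e_{i+1,j}$ and $e_{i,j+1}$. With $\nu=\lambda_1+\lambda_2-i-j$, the determinant of the coefficients is $\nu-\xi$ or $\xi q^\nu-q^{-\nu}$. It is nonzero for generic $\xi$. Induction on $i+j$ shows that $R_Me_{ij}$ is regular in the weights, and that $e_{00}$ generates the tensor product under $Y_1,Y_2$. Both $\mathrm{pr}\,R_M$ and $R_L\,\mathrm{pr}$ intertwine $Y_\alpha$ with $Y'_\alpha$, and they agree on $e_{00}$. So they are equal. ∎

**Proof of (c).** Let $\bar m$ be admissible. By (a) and Lemma 5, we may set $\lambda=\Lambda$ in (T1) for generic $z$. Applying $\mathrm{pr}$ shows that $\Psi_{\bar m}$ is a solution.

Now multiply row $\bar l$ of the full matrix $(I_{\bar l\bar m})$ by $\prod_{k\in B(\bar l)}(\lambda_k-\Lambda_k)$. By (b), the new matrix is holomorphic at $(Z,\Lambda)$. By (a), its entries with $\bar l$ inadmissible and $\bar m$ admissible vanish there. So it is block triangular at $(Z,\Lambda)$, and one diagonal block is the admissible part of $(I_{\bar l\bar m})$.

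By (9), the only gamma functions in (T2) that are singular at $(Z,\Lambda)$ are the $\Gamma((2\lambda_k-s)/p)$ with $s=2\Lambda_k$. The exponent $\binom{n+l-s-2}{n-1}$ is the number of indices with $l_k>s$. This is exactly the number of rows multiplied by $\lambda_k-\Lambda_k$. Hence the new determinant is nonzero at $(Z,\Lambda)$, and the admissible block is invertible.

Thus the $\Psi_{\bar m}(Z)$ are a basis. The coordinates of any meromorphic solution in the basis $\Psi_{\bar m}(z)$ are meromorphic, and the qKZ equation makes them $p$-periodic. ∎

**Proof of (d).** The first claim follows from (c). View $J^\sigma=(c_{\bar m}I^\sigma_{\bar l\bar m})$ as a map from the quantum to the classical product of Verma modules. By (T3), $J^{\sigma'}=J^\sigma\check R^q_M$. By (b) and Lemma 5, this remains true at $\lambda=\Lambda$ for generic $z$. The vanishing statement in (b) gives $\mathrm{pr}\,J^\sigma=\iota_\sigma\,\mathrm{pr}$. Therefore
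$$\iota_{\sigma'}\,\mathrm{pr}=\mathrm{pr}\,J^\sigma\check R^q_M=\iota_\sigma\,\mathrm{pr}\,\check R^q_M=\iota_\sigma\check R^q_L\,\mathrm{pr}.$$
Since $\mathrm{pr}$ is onto, (4) follows. ∎

This completes the proof of Theorem 1.

**Remark** ($\operatorname{Im}\mu=0$). The analogue of (a) in [MV, Theorem 13] also follows. It concerns a combination $W$ of admissible $W_{\bar m}$, with holomorphic coefficients, that lies in the span of the singular weight functions. Each singular weight function is a multiple of $\sum W_V$, taken over the words
$$V=a_1\ a_2X_1b_1\ \cdots\ a_nX_{n-1}b_{n-1}\ b_n$$
with given block sizes. For these terms the factor $e^{-\pi\mathrm i\sum x_j}$ is absent, and $n-2$ replaces $n-1$ in the proof of (6). So Proposition 3 applies for $|\operatorname{Im}\mu|<2\pi$.

Hence the integral of $\Phi w_{\bar l}W$ is holomorphic in this wider strip when $(z,\lambda)$ is off a hypersurface independent of $\mu$. For $\operatorname{Im}\mu>0$ it is holomorphic on a fixed neighbourhood of $(Z,\Lambda)$, by Theorem 2. By Hartogs's extension theorem, the same holds throughout the strip.

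## 6. The common contour

As in the proof in [MV], a contour in one variable means a vertical line plus a compact cycle, avoiding the poles.

**Proposition 6.** *Assume (2) and (3). There is a contour $C$ such that*
$$I_{\bar l\bar m}=\int_{C^l}\Phi\,w_{\bar l}\,W_{\bar m}\,d^lt$$
*for all admissible $\bar l,\bar m$, and for all $(z,\lambda)$ near $(Z,\Lambda)$ satisfying $\lambda_k=\Lambda_k$ whenever $2\Lambda_k\in\{0,\dots,l-1\}$.*

The sentence printed in [MV, Theorem 10] allows all pairs with $B(\bar l)\cap B(\bar m)=\varnothing$, and all nearby $\lambda$. Neither extension is true.

**Counterexample.** Take $l=1$, $n=3$ and $\Lambda_2=0$, with the other parameters generic. Let $F_{ij}$ be the integrand when $\bar l$ and $\bar m$ are the $i$th and $j$th unit vectors.

The points $a_2$ and $b_2$ merge at $y=Z_2/p$. Near $y$, the functions $F_{11}$ and $F_{21}$ have a pole only at $b_2$, and Proposition 3 puts it to the left of the contour. The functions $F_{23}$ and $F_{33}$ have a pole only at $a_2$, and Proposition 3 puts it to the right. So any one fixed contour has the wrong winding number about $y$ for one of $F_{21},F_{23}$, and for one of $F_{11},F_{33}$. The resulting error is a finite sum of residues, and we check that it is not identically zero.

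- *Mixed indices, with $\lambda=\Lambda$.* For $j=1,3$ we have $F_{2j}=H(x)/(x-a_2)$, where $H$ is independent of $z_2$ and is not rational. The error is a nonzero multiple of $H(a_2)$ plus a rational function of $a_2$.
- *Admissible indices, with $\lambda_2$ varying.* Here $a_2$ and $b_2$ vary independently, and $F_{11}=H(x)/\Gamma(x-a_2)$ with $H$ independent of $a_2$. The error is a nontrivial linear combination of functions $1/\Gamma(\beta-a_2)$ with distinct $\beta$. These are linearly independent, by Stirling's formula. The same argument applies to $F_{33}$, which has the form $H(x)/\Gamma(b_2-x)$ with $H$ independent of $b_2$.

*Proof of Proposition 6.* Make the construction of §3 at $(Z,\Lambda)$, with the same $r_0$ and $\varepsilon$ for all terms. Put
$$A=\{a_k+N:\ 1\le k\le n,\ N\in\mathbb N\},\qquad C=\partial D(E\setminus A).$$
By (8), for small $\varepsilon$ the cycle $C^l$ avoids the poles of every term.

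Fix $V$ of type $\bar m$, and let $G=\sum_UF_{UV}$, summed over $U$ of type $\bar l$. Every arrow of $(U,V)$ is an arrow of $(V,V)$, and we use the latter arrows from now on. Since $\bar m$ is admissible, $(*)$ shows that $(Z,\Lambda)$ is unpinched for $(V,V)$. The contour $C'=\prod_j\partial D(E_j)$ built for $(V,V)$ therefore serves for every $U$. It suffices to prove $\int_{C'}G=\int_{C^l}G$.

By (5), $G$ is a function with simple poles along the arrows, multiplied by the polynomial
$$Q=\sum_U\operatorname{sgn}(U)\prod_{v\prec_Uu}y_{uv}.$$
Here $\operatorname{sgn}(U)$ is the sign of the ordering of the variables. We need two vanishing properties, whose analogues also underlie [MV].

- **(α)** $Q$ vanishes when two variables coincide, because it is skew-symmetric.
- **(β)** If $2\lambda_k=2\Lambda_k=s\in\mathbb N$, then $Q$ vanishes when $s+1$ variables take the values $u_i=b_k-ig$, $0\le i\le s$. Indeed, $y_{uv}=0$ for each consecutive pair in the list $a_k,u_s,\dots,u_0,b_k$. Since $l_k\le s$, every $U$ reverses one of these pairs.

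Expand both contours into *cells*, in which each variable runs over the line or over one circle. In a given cell, call an arrow $x_i\to v$ of length $d$ *tight* if $x_i$ runs over a circle with centre $\beta$, and $v$ either runs over a circle with centre $\beta+d$ or is a letter $b_k$ equal to $\beta+d$ at $(Z,\Lambda)$.

Inside the circle of $x_i$, poles of $G$ come only from tight arrows leaving $x_i$. Incoming arrows from variables are excluded by (8) with $S=S'=E$. Incoming arrows from letters $a_k$ are excluded by statement 3 of §3 for $C'$, and by the definition of $C$ for $C^l$.

So a cell can contribute only if a tight arrow leaves every variable that runs over a circle. Following tight arrows then always leads to a letter $b_k$, so the cell belongs to $C'$. It also belongs to $C^l$ unless some $x_j$ has its centre in $A$. It remains to show that such a cell contributes zero.

By (9), there is a $k$, with $s=2\Lambda_k<l$, such that every maximal tight path from $x_j$ visits the centres $b_k-sg,\dots,b_k-g,b_k$ and ends at the letter $b_k$. Integrate the variables on these paths in stages $i=0,\dots,s$, taking at stage $i$ those with centre $b_k-ig$. If each earlier stage had one variable, then each variable of stage $i$ sees only a simple pole, at $b_k-ig$. At the first stage with more than one variable, the residue vanishes by (α). If every stage has one variable, the final residue vanishes by (β). ∎
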